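\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{The Speed Needed for Online Flow Time under Packing Constraints:\\ Algorithms and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much extra speed an online scheduler needs in order to be competitive for total weighted flow time, when the rates of $n$ jobs are subject to arbitrary packing constraints. For deterministic non-clairvoyant algorithms, speed $\Omega(\sqrt{\log n})$ was known to be necessary, and speed $O(\log n)$ was known to give competitive ratio $O(\log n)$. We show that the threshold is $\Theta(\log n)$. Proportional Fairness is $(1+\epsilon)$-competitive with speed $O(\epsilon^{-1}\log n)$, while speed $o(\log n)$ forces ratio $n^{1-o(1)}$.
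Randomization and knowledge of job sizes barely help: every online algorithm needs speed $\Omega(\log n/\log^* n)$ for a constant ratio. At any fixed speed $\sigma\ge4$, the best ratio of a clairvoyant algorithm is $n^{\Theta(1/\sigma)}$.
Finally, if every job uses at most $k$ resources, then speed $O(\log k)$ suffices for any number of jobs. Our analysis of Proportional Fairness treats the whole time line as a market with covering constraints and constructs prices for it.
\end{abstract}

\section{Introduction}

Prices are a standard way to share congested resources. Give every user a budget and price the resources so that demand meets supply. The result is the proportionally fair allocation, which underlies rate control in networks \cite{EG,KMT}. Such prices describe a single instant. A user who arrives with a fixed amount of work cares about her \emph{flow time}, the time until that work is done. Does clearing the market at every instant keep flow times small? If not, can another online rule do better?

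Im, Kulkarni and Munagala \cite{IKM14,IKM18} studied these questions in a general model, the \emph{polytope scheduling problem}. Jobs arrive over time, and the vector of their processing rates must lie in a packing polytope. The model includes unrelated machines, clusters with several resource types, and bandwidth sharing. Without extra speed, no online algorithm has a constant competitive ratio for weighted flow time \cite{BC,Lin}. The usual question is therefore how much faster than the offline optimum the algorithm must run \cite{KP}.

A constant factor is enough for many special polytopes; see Appendix \ref{app:related}. For general polytopes and $n$ jobs, \cite{IKM14} showed that Proportional Fairness is $O(\log n)$-competitive with speed $O(\log n)$. They also showed that deterministic algorithms that do not know the job sizes need speed $\Omega(\sqrt{\log n})$. We know of no published improvement of either bound, and of no published superconstant lower bound on the speed for algorithms that do know the sizes.

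In this paper we close the gap. Logarithmic speed is necessary, and it is enough for a competitive ratio arbitrarily close to one. We then show that the difficulty has little to do with unknown sizes. A randomized algorithm that learns each size on arrival can save at most a factor $O(\log^* n)$ in speed. What does help is sparsity. The speed that Proportional Fairness needs is logarithmic in the number of resources used by a single job, however many jobs there are.

Our analysis can be phrased in terms of the market with covering constraints of Devanur, Garg, Mehta, Vazirani and Yazdanbod \cite{DGMVY}. In their scheduling market, a good is a machine at a particular time, and an agent must buy a given amount of it while keeping her delay small. They obtain prices from the dual of an LP that weighs the delay of each agent by her own parameter. We use an LP of the same form to analyze an online schedule. Proportional Fairness supplies \emph{spot prices}, one vector for each instant. We convert them into prices for the covering market at which no job can do better than it did online. The speed that we need is the factor by which this conversion raises the total revenue.

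\paragraph{Organization.}
Section \ref{sec:model} defines the model and states the results. Section \ref{sec:single} explains the conversion of prices on a single machine. Section \ref{sec:general} gives the general price constructions and the clairvoyant algorithm. Section \ref{sec:examples} describes the instances behind the lower bounds. The appendices contain related work and credits (\ref{app:related}), and the proofs for Section \ref{sec:general} (\ref{app:upper}) and Section \ref{sec:examples} (\ref{app:lower}).

\section{Model and Main Results}\label{sec:model}

There are $n$ jobs, indexed by $j$, and $D$ resources, indexed by $d$. Job $j$ has a release time $r_j\ge0$, a weight $w_j>0$ and a size $p_j>0$. It also has a nonzero column $(B_{dj})_d$ of nonnegative reals, which says how much of each resource it uses per unit of rate. The feasible rate vectors form the polytope
\[
P=\Big\{y\in\R_+^n:\ \textstyle\sum_j B_{dj}\,y_j\le 1\ \text{ for all } d\Big\}.
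\]
A schedule of \emph{speed} $\sigma\ge1$ chooses a rate vector in $\sigma P$ at every time, and gives rate zero to unreleased jobs. Job $j$ completes at the first time $C_j$ by which it has received $p_j$ units of work. It is \emph{alive} during $[r_j,C_j)$, and its flow time is $F_j=C_j-r_j$. The cost of the schedule is $\sum_j w_jF_j$. We write $\OPT$ for the infimum of the costs of schedules of speed $1$.

An online algorithm learns $w_j$ and the column of $j$ at time $r_j$. A \emph{clairvoyant} algorithm also learns $p_j$ then, whereas a \emph{non-clairvoyant} one only observes completions. The algorithm is \emph{$c$-competitive} if its cost $\ALG$ is at most $c\cdot\OPT$. For a randomized algorithm we use the expected cost on a fixed instance.

\emph{Proportional Fairness} (PF) is the following non-clairvoyant algorithm. At time $t$ it finds the rates $y(t)\in P$ that maximize $\sum_j w_j\ln y_j$, where the sum is over the alive jobs. It runs each alive job $j$ at rate $\sigma y_j(t)$.

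\subsection{Non-clairvoyant algorithms}

\begin{theorem}[Logarithmic speed suffices]\label{thm:upper}
Let $h=\lceil\log_2(n+1)\rceil$. With speed $\sigma>5h$, PF is $\frac{\sigma}{\sigma-5h}$-competitive on instances with at most $n$ jobs.
\end{theorem}

\begin{theorem}[Logarithmic speed is necessary]\label{thm:lower}
Every deterministic non-clairvoyant algorithm with speed $\sigma$ has competitive ratio at least $n/(10\,\sigma e^{8\sigma})$ on instances with at most $n$ jobs, even if all weights are $1$.
\end{theorem}

Thus speed $5(1+1/\epsilon)h$ gives ratio $1+\epsilon$. A constant ratio requires speed $(\frac18-o(1))\ln n$, and speed $o(\log n)$ gives ratio $n^{1-o(1)}$.

\subsection{Clairvoyant and randomized algorithms}

Let $\log^*L$ be the number of times $\log_2$ must be applied to $L$ to reach a value of at most $1$.

\begin{theorem}[Clairvoyance and randomization barely reduce the speed]\label{thm:clv}
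Let $L\ge16$ be an integer and let $n\ge32^L$. On instances with at most $n$ jobs of weight $1$, every randomized clairvoyant algorithm with speed $\sigma$ has competitive ratio
\begin{enumerate}
\item at least $n^{1/L}/(15L)$, if $\sigma\le L/16$;
\item at least $n^{1/L}/120$, if $\sigma\le L/(16\log^*L)$.
\end{enumerate}
\end{theorem}

Fix $c\ge1$ and apply the second part with $L=\lfloor \ln n/\ln(121c)\rfloor$. It follows that every $c$-competitive online algorithm needs speed $\Omega(\log n/\log^*n)$. Below this threshold, however, knowing the sizes makes a large difference.

\begin{theorem}[A trade-off for clairvoyant algorithms]\label{thm:batch}
For $\sigma\ge4$ there is a deterministic clairvoyant algorithm with speed $\sigma$ that, given $n$, is $2(n+1)^{1/\lfloor\sigma/4\rfloor}$-competitive on instances with at most $n$ jobs.
\end{theorem}

Together with the first part of Theorem \ref{thm:clv}, this shows that the best clairvoyant ratio at a fixed speed $\sigma\ge4$ is $n^{\Theta(1/\sigma)}$. The algorithm solves packing problems exactly, and we do not claim that it runs in polynomial time.

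\subsection{Applications}

In many applications a job uses only a few resources. Let $k$ be the largest number of nonzero entries in a column.

\begin{theorem}[Few resources per job]\label{thm:sparse}\
\begin{enumerate}
\item Let $\kappa=6(2+\ln k)$. With speed $\sigma>\kappa$, PF is $\frac{\sigma}{\sigma-\kappa}$-competitive, for any number of jobs and resources.
\item On instances with at most $D\ge2$ resources, PF with speed $\sigma$ has competitive ratio at least $\lfloor D/2\rfloor/(10\,\sigma e^{8\sigma})$.
\item For fixed $c\ge1$, every randomized clairvoyant algorithm that is $c$-competitive on all instances with at most $D$ resources has speed $\Omega\big(\sqrt{\log D/\log\log D}\big)$.
\end{enumerate}
\end{theorem}

Since $k\le D$, the first two parts show that PF needs speed $\Theta(\log k)$ in the worst case.

\paragraph{Multidimensional scheduling.}
A cluster has $D$ shared resources, such as processors and memory. Each job uses them in fixed proportions and may have a maximum rate of its own. Then $k\le D+1$, so PF is $2$-competitive with speed $O(\log D)$. By the third part, no constant speed works for all $D$.

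\paragraph{Bandwidth sharing.}
Each job is a transfer along a given path of at most $k$ capacitated links. PF is $2$-competitive with speed $O(\log k)$, whatever the size of the network.

\paragraph{What remains open.}
We determine the threshold for deterministic non-clairvoyant algorithms up to a constant factor. For randomized or clairvoyant algorithms a factor of $\log^*n$ remains. As a function of $D$, our bounds are tight only for PF.

\section{Scheduling on a single machine}\label{sec:single}

We first describe the method for one resource with $B_{1j}=1$. This section is only an illustration, and its conclusion is weaker than what is known for this case \cite{Edmonds}.

Let $W(t)$ be the total weight alive at time $t$, so that $\ALG=\int W$. PF runs job $j$ at rate $\sigma w_j/W(t)$. In other words, the job spends its weight at the spot price $W(t)$.

Now sell the machine at time $s$ for a price $\beta(s)$. If job $j$ bought all of its work at time $s$, it would suffer delay cost $w_j(s-r_j)$ and pay $p_j\beta(s)$. Suppose that the sum of these two is at least $w_jF_j$ for every $s\ge r_j$. Then in any schedule of speed $1$, cost plus payments is at least $\ALG$. The payments are at most $\int\beta$, so
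\[
\ALG\le\OPT+\textstyle\int\beta .
\]

The supposition is automatic for $s\ge C_j$. For $s<C_j$ we have $p_j\ge\sigma w_j\int_s^{C_j}dt/W(t)$. It is therefore enough that $\sigma\beta(s)$ is at least the \emph{harmonic mean} of $W$ over $[s,C_j]$. To arrange this for all jobs at once, we use the one-sided maximal function
\[
Mf(s)=\sup_{u>0}\frac1u\int_s^{s+u}f(t)\,dt .
\]
The Hardy--Littlewood maximal theorem \cite{HL,Riesz} states that for every measurable $f\ge0$ on $\R$ and every $q>1$,
\begin{equation}\label{eq:HL}
\int (Mf)^q\ \le\ \Big(\frac q{q-1}\Big)^q\int f^q .
\end{equation}
A harmonic mean of $W$ is at most the square of the mean of $\sqrt W$. So $\beta=(M\sqrt W)^2/\sigma$ works, and $\int\beta\le4\,\ALG/\sigma$.

With several resources, the spot price of a job is a sum of resource prices, and the harmonic mean of a sum can be much larger than the sum of the harmonic means. For example, if two resources take turns at being free, then each has harmonic mean zero, although a job that needs both always pays. The next section gives two ways around this.

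\section{Algorithms under General Packing Constraints}\label{sec:general}

\paragraph{The covering market.}
In the language of \cite{DGMVY}, we treat each pair $(d,s)$ of a resource and a time as a good with unit supply. Job $j$ is an agent whose covering constraint asks for $p_j$ units of work, and a unit bought at time $s$ has delay $s-r_j$. Given a parameter $\lambda_j$ for every agent, we have the following pair of programs, with $z,\beta\ge0$.
\[
\begin{array}{ll@{\qquad\quad}ll}
\multicolumn{2}{l}{LP(\bl):}&\multicolumn{2}{l}{DLP(\bl):}\\[2pt]
\min&\sum_j\lambda_j\int_{r_j}^\infty(s-r_j)z_j(s)\,ds&\max&\sum_jp_j\alpha_j-\sum_d\int\beta_d(s)\,ds\\[3pt]
\text{s.t.}&\int_{r_j}^\infty z_j(s)\,ds\ge p_j\quad\forall j&\text{s.t.}&\alpha_j\le\lambda_j(s-r_j)+\sum_dB_{dj}\beta_d(s)\\[3pt]
&\sum_jB_{dj}z_j(s)\le1\quad\forall d,s&&\qquad\qquad\forall j,\ \forall s\ge r_j
\end{array}
\]
In \cite{DGMVY} one searches for parameters at which the payments match given budgets. Here we fix $\lambda_j=w_j/p_j$ and search for prices $\beta$ of small \emph{revenue} $\Rev(\beta)=\sum_d\int\beta_d$.

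Consider a run of PF, and let $W(t)$ be the alive weight. The KKT conditions give spot prices $\eta_d(t)\ge0$ such that
\begin{equation}\label{eq:kkt}
\pi_j(t):=\sum_dB_{dj}\eta_d(t)=\frac{w_j}{y_j(t)}\ \text{ for alive } j,
\qquad\text{and}\qquad\sum_d\eta_d(t)=W(t).
\end{equation}
For the second identity, multiply the first by $y_j(t)$, sum over $j$, and use complementary slackness. We take $\eta$ constant between consecutive releases and completions, and zero whenever no job is alive, including at negative times. Hence $\sum_d\int\eta_d=\ALG<\infty$.

We say that nonnegative measurable prices $\beta$ \emph{support} the run if
\begin{equation}\label{eq:support}
\sigma\sum_dB_{dj}\beta_d(s)\ \ge\ \frac{C_j-s}{\int_s^{C_j}dt/\pi_j(t)}\qquad\text{for all $j$ and all } s\in[r_j,C_j).
\end{equation}

\begin{lemma}\label{lem:dual}
If $\beta$ supports the run and $\Rev(\beta)\le\frac\kappa\sigma\ALG$ for some $\kappa<\sigma$, then $\ALG\le\frac\sigma{\sigma-\kappa}\OPT$.
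\end{lemma}

\paragraph{Prices from a search tree.}
The first construction moves spot prices backwards in time. Done directly, this needs one copy of the prices for every time scale, and the number of scales is not bounded in terms of $n$. We use the order of the completion times in place of their magnitudes.

Store the distinct completion times of the run in a binary search tree with at most $h=\lceil\log_2(n+1)\rceil$ levels. For a node $c$, let $I_c$ be the largest open interval that contains $c$ and no proper ancestor of $c$. The intervals of different nodes on one level are disjoint. Define
\[
K_c(s,t)=\begin{cases}1/|t-c|&\text{if } t\in I_c \text{ and } 0<c-s\le4|t-c|,\\0&\text{otherwise,}\end{cases}
\]
\begin{equation}\label{eq:tree}
\beta_d(s)=\frac5{4\sigma}\sum_c\int K_c(s,t)\,\eta_d(t)\,dt .
\end{equation}
Each node thus contributes one price curve per resource. A spot price is copied once per level, and a single node suffices to support any given pair $(j,s)$.

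\begin{lemma}\label{lem:tree}
The prices \eqref{eq:tree} support the run, and $\Rev(\beta)\le\frac{5h}\sigma\ALG$.
\end{lemma}

\paragraph{Prices from a maximal function.}
The second construction prices each resource separately, as in Section \ref{sec:single}, but with an exponent close to $1$. Let $\theta=1+\ln k$ and $q=1+1/\theta$, and define
\begin{equation}\label{eq:max}
\beta_d(s)=\frac{k^{q-1}}\sigma\Big(M\big(\eta_d^{1/q}\big)(s)\Big)^q .
\end{equation}
The factor $k^{q-1}\le e$ pays for combining $k$ resources, and the constant in \eqref{eq:HL} is only $O(\log k)$.

\begin{lemma}\label{lem:max}
The prices \eqref{eq:max} support the run, and $\Rev(\beta)\le\frac{6(2+\ln k)}\sigma\ALG$.
\end{lemma}

Theorem \ref{thm:upper} follows from Lemmas \ref{lem:dual} and \ref{lem:tree}. The first part of Theorem \ref{thm:sparse} follows from Lemmas \ref{lem:dual} and \ref{lem:max}.

\paragraph{The clairvoyant algorithm.}
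Algorithm \ref{alg} processes jobs in batches at geometrically spaced time scales. Scales that differ by a factor of more than $n$ hardly interfere with each other, so they can share the same portion of the speed. For a set $S$ of jobs, let $p^S$ be the vector that equals $p_j$ on $S$ and zero elsewhere.

\begin{algorithm}[h]
\caption{Batching with speed $\sigma\ge4$}\label{alg}
\begin{algorithmic}[1]
\State Set $G\gets\lfloor\sigma/4\rfloor$ and $\rho\gets(n+1)^{1/G}$. Create $G$ \emph{lanes}, each of speed $4$.
\For{every scale $\tau=\rho^i$, $i\in\mathbb Z$, and every window $I=[a\tau,(a+1)\tau)$, $a\in\mathbb Z_{\ge0}$}
\State At the end of $I$, find a set $S_I$ of maximum weight among the sets $S$ of jobs released in $I$ that satisfy $p^S\in2\tau P$.
\State If $S_I\neq\emptyset$, issue to lane $i\bmod G$ the task of running the rates $(2/\tau)\,p^{S_I}$ for time $\tau/2$.
\EndFor
\State Each lane always runs its unfinished task of smallest scale, the oldest one in case of a tie. Rates offered to completed jobs are discarded.
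\end{algorithmic}
\end{algorithm}

A job fits in $S_I$ only if $2\tau\ge p_j\max_dB_{dj}$, so only finitely many tasks are issued in any bounded period.

\begin{lemma}\label{lem:batch}
Algorithm \ref{alg} has speed at most $\sigma$, and it is $2\rho$-competitive.
\end{lemma}

This gives Theorem \ref{thm:batch}.

\section{Examples}\label{sec:examples}

In this section we describe the two families of instances that give our lower bounds. All weights are $1$.

\paragraph{Batches that cannot share the machines.}
Take $m$ related machines of speeds $v_i=\sqrt i-\sqrt{i-1}$, so that any $i$ jobs together can be run at total rate at most $\sqrt i$. Jobs come in batches of $m$, and the machines serve only one batch at a time, with time sharing allowed. Formally, let $y^b$ be the rate vector of batch $b$, and set
\[
\|y^b\|=\max_{S\ne\emptyset}\frac{\sum_{j\in S}y^b_j}{\sqrt{|S|}},\qquad
P=\Big\{y\ge0:\ \textstyle\sum_{b=1}^T\|y^b\|\le1\Big\}.
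\]
This is a packing polytope, with one constraint for each choice of a nonempty subset of every batch. Batch $b$ is released at time $b-1$.

The adversary fixes the sizes as follows. While $i$ jobs of a batch are alive, the first of them to have received $v_i$ units of work is declared complete. If several reach $v_i$ together, one of them is chosen. As $v_1>\dots>v_m$, this is consistent, and the sizes in each batch are a permutation of $v_1,\dots,v_m$. An offline schedule runs every job at a rate equal to its size and finishes the batch in one unit of time. The online algorithm needs much longer.

\begin{lemma}\label{lem:onebatch}
If the algorithm has completed batch $b$ by time $t$, then $\int_0^t\|y^b\|\ge\frac34+\frac14\ln m$.
\end{lemma}

With $m=\lceil e^{4\sigma}\rceil$, batches arrive faster than the algorithm can complete them, which gives Theorem \ref{thm:lower}. The second part of Theorem \ref{thm:sparse} follows by keeping only one constraint for each spot price vector of PF.

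\paragraph{Hidden special jobs.}
When sizes are known, something else must be hidden. We release groups of jobs of equal size at $L$ time scales. Each group has one \emph{special} job, whose identity is disclosed gradually by the columns of later jobs. An offline schedule runs the special jobs of all $L$ scales together, as soon as they are released. An online algorithm cannot tell which jobs to run at that time. By the time it knows, it can combine only a few scales without a long delay.

The parameters are positive integers $L$, $R$ and $\rho\ge4$, together with integers
\[
N_0>N_1>\dots>N_R=1\qquad\text{and}\qquad0=a_0<a_1<\dots<a_{R+1}.
\]
We require that $N_u$ divides $N_{u-1}$ for $1\le u\le R$, and that
\begin{equation}\label{eq:cond}
N_0\ge L,\qquad a_1\ge2,\qquad\frac{2a_{u+1}}{a_u}\le\rho^{2N_u}\quad\text{for }1\le u\le R .
\end{equation}
Put $\ell_i=\rho^{i-1}$ for $1\le i\le L$, and $T=a_{R+1}\ell_L$. Let $X$ be the set of strings of length $R$ whose $u$th symbol lies in $\{1,\dots,N_{u-1}/N_u\}$. Write $x\sim_ux'$ if $x$ and $x'$ agree in their first $u$ symbols. Each class of $\sim_u$ has $N_u$ strings.

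\emph{Jobs.} For each \emph{level} $i$ and each multiple $r$ of $\ell_i$ in $[0,T)$ there is a group $g$ with $r_g=r$ and $\ell_g=\ell_i$. It consists of one job $(g,x)$ for each $x\in X$, with release time $r_g$ and size $\ell_g$. The strings $\omega(g)\in X$ are drawn independently and uniformly, and $(g,\omega(g))$ is the special job of $g$.

Let $\delta_{g,u}=r_g+a_u\ell_g$. For $1\le u\le R$, we say that the $u$th symbol of $\omega(g)$ is \emph{decided} at time $\delta_{g,u}$. For $0\le u\le R$, group $g$ is in \emph{stage} $u$ during $[\delta_{g,u},\delta_{g,u+1})$. It is \emph{active} while it is in some stage, and it \emph{expires} at time $\delta_{g,R+1}<2T$.

\emph{Resources.} There is a resource $(t,\nu)$ for every integer $t\in[0,2T)$ and every map $\nu$ from the groups active at $t$ to $X$. The entry of job $(g,x)$ for this resource is $1/(4RN_u)$ if both of the following hold, and zero otherwise.
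\begin{enumerate}
\item[(a)] Group $g$ is in stage $u$ at time $t$, and $x\sim_u\nu(g)$.
\item[(b)] For every group $g'$ active at $t$ and every $1\le u'\le R$ with $\delta_{g',u'}\le r_g$, we have $\nu(g')\sim_{u'}\omega(g')$.
\end{enumerate}
One may think of $\nu$ as a guess of $\omega$. By (b), a job does not use a resource whose guess has been refuted by the time the job is released. The set of resources does not depend on $\omega$, and a column depends only on the symbols decided by its release time. Every column is nonzero, as one sees by taking $t=r_g$ and $\nu=\omega$.

Let $Q=\sum_{u=1}^RN_{u-1}a_u$.

\begin{lemma}\label{lem:offline}
For every $\omega$, we have $\OPT\le3QLT$.
\end{lemma}

\begin{lemma}\label{lem:online}
If $L\ge16R\sigma$, then every randomized clairvoyant algorithm with speed $\sigma$ has $\E[\ALG]\ge a_{R+1}LT/2$, where the expectation is over $\omega$ and the random choices of the algorithm.
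\end{lemma}

Taking $R=1$ gives the first part of Theorem \ref{thm:clv} and the third part of Theorem \ref{thm:sparse}. Taking the $N_u$ to be a tower of powers of two makes the non-special jobs cheap for the offline schedule, and gives the second part of Theorem \ref{thm:clv}.

\appendix

\section{Related work on polytope scheduling and market prices}\label{app:related}

\paragraph{Flow time on special polytopes:}
Constant speed gives a constant ratio on unrelated machines, both with clairvoyance \cite{AGK} and without it \cite{IKMP}. The same holds for PF on polytopes where the departure of one job never slows another \cite{IKM18}. Chen, Im and Petety \cite{CIP} give clairvoyant algorithms with speed $1+\epsilon$ under a supermodularity condition. J\"ager, Lindermayr and Zondervan \cite{JLZ} recently showed that PF is $O(1/\epsilon)$-competitive with speed $4+\epsilon$ for graph scheduling. For that problem their constant is better than the one in Theorem \ref{thm:sparse}.

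\paragraph{Completion time:}
For the easier objective $\sum_jw_jC_j$, PF has a constant ratio on every packing polytope without extra speed \cite{IKM14,IKM18}. The constant was reduced to $27$ in \cite{JLM} and to $4$ in \cite{JLZ}.

\paragraph{Prices as certificates:}
The parameterized program $LP(\bl)$ has the same form as the one in \cite{DGMVY}, and the reading of its dual as prices in a market with covering constraints is theirs. Lemma \ref{lem:dual} corresponds to their inequality between delay, payment and requirement, summed over the agents. The same weak duality underlies dual fitting for flow time \cite{AGK}. The idea of redistributing the multipliers of PF over time is due to \cite{IKM14}; our contribution is the two constructions \eqref{eq:tree} and \eqref{eq:max}. Splitting an interval at the highest tree node that it contains is standard in range searching, where towers of exponentials also appear in trade-offs \cite{Yao}. Using the blow-up of an operator norm as $q\to1$ to obtain a logarithmic bound goes back to Yano \cite{Yano}.

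\paragraph{Batching and lower bounds:}
Choosing a heaviest feasible set at geometrically growing scales is the framework of Hall, Schulz, Shmoys and Wein \cite{HSSW}. Algorithm \ref{alg} applies it to every window and lets distant scales share a lane. Lemma \ref{lem:onebatch} is a version of the $\Omega(\log m)$ makespan lower bound for related machines of Shmoys, Wein and Williamson \cite{SWW}. Repeating an instance that is hard for makespan is also how \cite{IKM14} obtain their flow time bound. Theorem \ref{thm:lower} combines these two ideas by making the batches mutually exclusive. The construction with hidden special jobs is, to our knowledge, new.

\section{Missing Proofs and Details of Section \ref{sec:general}}\label{app:upper}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Write $\beta^j(s)=\sum_dB_{dj}\beta_d(s)$, and let $\alpha_j=\lambda_jF_j$, where $F_j$ is the flow time under PF. We first show that $(\alpha,\beta)$ is feasible for $DLP(\bl)$. After multiplying by $p_j$, the dual constraint reads
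\begin{equation}\label{eq:feas}
w_jF_j\le w_j(s-r_j)+p_j\beta^j(s)\qquad\text{for all }s\ge r_j .
\end{equation}
This is clear for $s\ge C_j$. For $s\in[r_j,C_j)$, equation \eqref{eq:kkt} gives
\[
p_j\ge\int_s^{C_j}\sigma y_j(t)\,dt=\sigma w_j\int_s^{C_j}\frac{dt}{\pi_j(t)} .
\]
With \eqref{eq:support} this yields $p_j\beta^j(s)\ge w_j(C_j-s)$, which is \eqref{eq:feas}.

Now take any schedule $z$ of speed $1$ with finite flow times $F^*_j$. We may assume that $z_j$ vanishes after $j$ completes, so $\int z_j=p_j$. Multiply \eqref{eq:feas} by $z_j(s)/p_j$, integrate over $s$, and sum over $j$. Since $s-r_j\le F_j^*$ wherever $z_j(s)>0$, we get
\[
\ALG\le\sum_jw_jF_j^*+\sum_d\int\beta_d(s)\sum_jB_{dj}z_j(s)\,ds\le\sum_jw_jF_j^*+\Rev(\beta).
\]
Hence $\ALG\le\OPT+\frac\kappa\sigma\ALG$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
For each $t$ we have $\int K_c(s,t)\,ds\le4$, and this integral is zero unless $t\in I_c$. Each $t$ lies in at most $h$ of the intervals $I_c$. Therefore
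\[
\Rev(\beta)\le\frac5{4\sigma}\cdot4h\sum_d\int\eta_d=\frac{5h}\sigma\ALG .
\]

Fix a job $j$ and a time $s\in[r_j,C_j)$. The interval $(s,C_j]$ contains a node, namely $C_j$. Let $c$ be a node of least depth in it. No proper ancestor of $c$ lies in $(s,C_j]$, so $(s,C_j]\subseteq I_c$. Put $u=c-s>0$ and $v=C_j-c\ge0$. For $t\in(s,C_j]$, we have $K_c(s,t)=1/|t-c|$ whenever $|t-c|\ge u/4$. Integrating on the two sides of $c$ gives
\[
\int_s^{C_j}\sqrt{K_c(s,t)}\,dt=\int_{u/4}^u\frac{dx}{\sqrt x}+\int_{u/4}^{\max\{v,u/4\}}\frac{dx}{\sqrt x}=\max\{\sqrt u,\,2\sqrt v\}.
\]
The square of this quantity is $\max\{u,4v\}\ge\frac45(u+v)=\frac45(C_j-s)$. Keeping only the term of $c$ in \eqref{eq:tree} and applying the Cauchy--Schwarz inequality, we obtain
\[
\sigma\beta^j(s)\int_s^{C_j}\frac{dt}{\pi_j(t)}\ \ge\ \frac54\int_s^{C_j}K_c(s,t)\,\pi_j(t)\,dt\int_s^{C_j}\frac{dt}{\pi_j(t)}\ \ge\ C_j-s .
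\]
This is \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $f_d=\eta_d^{1/q}$. Fix $j$ and $s\in[r_j,C_j)$, and write $\langle\cdot\rangle$ for the average over $[s,C_j]$. The right side of \eqref{eq:support} equals $1/\langle1/\pi_j\rangle$. By Jensen's inequality for the convex function $x\mapsto x^{-q}$, this is at most $\langle\pi_j^{1/q}\rangle^q$.

The function $x\mapsto x^{1/q}$ is subadditive, and the column of $j$ has at most $k$ nonzero entries. Using these facts and H\"older's inequality,
\[
\langle\pi_j^{1/q}\rangle\le\sum_dB_{dj}^{1/q}\langle f_d\rangle\le\sum_dB_{dj}^{1/q}Mf_d(s)\le k^{1-1/q}\Big(\sum_dB_{dj}\big(Mf_d(s)\big)^q\Big)^{1/q}.
\]
Raising both sides to the power $q$ gives $\langle\pi_j^{1/q}\rangle^q\le\sigma\beta^j(s)$, so $\beta$ supports the run.

For the revenue, note that $q/(q-1)=1+\theta$. By \eqref{eq:HL},
\[
\Rev(\beta)\le\frac{k^{1/\theta}(1+\theta)^{1+1/\theta}}\sigma\sum_d\int\eta_d .
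\]
We have $k^{1/\theta}\le e$. Also $(1+\theta)^{1/\theta}\le2$, because $\theta\ge1$. The numerator is thus at most $2e(1+\theta)\le6(2+\ln k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:batch}]
The rates of each task lie in $4P$, so the total speed is at most $4G\le\sigma$.

We claim that a task of scale $\tau$ is finished within time $\tau$ of being issued. At most $n$ windows of any one scale contain a release, so each scale has at most $n$ tasks. The total time that the lane ever spends on scales below $\tau$ is therefore at most
\[
\sum_{i\ge1}n\cdot\frac{\tau\rho^{-iG}}2=\frac{n\tau}{2(\rho^G-1)}=\frac\tau2 .
\]
Tasks of scale $\tau$ are issued at least $\tau$ apart, so by induction the earlier ones have finished. The task itself needs time $\tau/2$, and the claim follows. Consequently $F_j\le2\tau$ for every $j\in S_I$, where $\tau$ is the length of $I$.

Fix a schedule of speed $1$ with flow times $F_j^*$. Let $\Phi(x)$ and $\Phi^*(x)$ be the total weights of the jobs with $F_j>x$ and with $F^*_j>x$, respectively. Let $S^*$ be the set of jobs released in $I$ that have $F_j^*\le\tau$. They are all processed within an interval of length $2\tau$. As $P$ is convex and downward closed, $p^{S^*}\in2\tau P$. So $S_I$ weighs at least as much as $S^*$. Summing over the windows of scale $\tau$ gives $\Phi(2\tau)\le\Phi^*(\tau)$. Both functions are nonincreasing, so
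\[
\ALG=\int_0^\infty\Phi\le\sum_{i\in\mathbb Z}2(\rho^{i+1}-\rho^i)\,\Phi(2\rho^i)\le2\rho\sum_{i\in\mathbb Z}(\rho^i-\rho^{i-1})\,\Phi^*(\rho^i)\le2\rho\sum_jw_jF_j^* .\qedhere
\]
\end{proof}

\section{Missing Proofs and Details of Section \ref{sec:examples}}\label{app:lower}

\subsection{Batches that cannot share the machines}

\begin{proof}[Proof of Lemma \ref{lem:onebatch}]
Let $V_i$ be the work done on the batch while exactly $i$ of its jobs are alive, and let $Y_i=V_1+\dots+V_i$. The total size of the batch is $Y_m=\sqrt m$.

For $i<m$, consider the moment at which the number of alive jobs drops to $i$. Each of them has received at most $v_{i+1}\le1/(2\sqrt i)$ units of work, and their sizes will be $v_1,\dots,v_i$. Hence $Y_i\ge\sqrt i-i\,v_{i+1}\ge\sqrt i/2$.

While $i$ jobs are alive, their total rate is at most $\sqrt i\,\|y^b\|$. Summing by parts and using $1-\sqrt{1-x}\ge x/2$, we obtain
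\begin{align*}
\int_0^t\|y^b\|\ \ge\ \sum_{i=1}^m\frac{V_i}{\sqrt i}
&=\frac{Y_m}{\sqrt m}+\sum_{i=1}^{m-1}Y_i\Big(\frac1{\sqrt i}-\frac1{\sqrt{i+1}}\Big)\\
&\ge1+\frac12\sum_{i=1}^{m-1}\Big(1-\sqrt{1-\tfrac1{i+1}}\Big)
\ \ge\ 1+\frac14\sum_{i=2}^m\frac1i\ \ge\ \frac34+\frac{\ln m}4 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=\lceil e^{4\sigma}\rceil$. Since $\sigma\ge1$, we have $m^2\le1.04\,e^{8\sigma}$. If $n<m$, the claimed bound is less than $1/\sigma$, and a single job already forces ratio $1/\sigma$. Otherwise use $T=\lfloor n/m\rfloor\ge n/(2m)$ batches.

If some job is never completed, we assign the unused sizes of its batch arbitrarily. The algorithm is deterministic and sees only completions, so it behaves in the same way on the fixed instance that results.

The $i$ largest sizes in a batch sum to $\sqrt i$, so its size vector has norm $1$. Running batch $b$ at these rates during $[b-1,b)$ shows that $\OPT\le mT$.

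For the algorithm, $\sum_b\int_0^t\|y^b\|\le\sigma t$. By Lemma \ref{lem:onebatch}, it has completed at most $\sigma t/(\sigma+\frac34)$ batches by time $t$. For $t\le T$, at least $t$ batches have been released. So at least $3t/(4\sigma+3)\ge3t/(7\sigma)$ jobs are alive at time $t$, and $\ALG\ge3T^2/(14\sigma)$. Therefore
\[
\frac\ALG\OPT\ge\frac{3T}{14\sigma m}\ge\frac{3n}{28\sigma m^2}\ge\frac n{10\,\sigma e^{8\sigma}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}, part 2]
Take the instance of Theorem \ref{thm:lower} for PF, with $n=\lfloor D/2\rfloor$. The releases and completions divide the run into at most $2n\le D$ phases with alive jobs. For each phase, with alive set $A$, alive weight $W$ and rates $y\in P$, form the constraint
\begin{equation}\label{eq:row}
\sum_{j\in A}\frac{w_j}{Wy_j}\,z_j\le1
\end{equation}
on vectors $z\ge0$. Let $P'$ be the polytope defined by these constraints. Every job is alive in some phase, so its new column is nonzero.

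By \eqref{eq:kkt}, every $z\in P$ satisfies \eqref{eq:row}. Hence $P\subseteq P'$, and passing to $P'$ does not increase $\OPT$. In each phase $y\in P'$, and every $z\in P'$ satisfies
\[
\sum_{j\in A}w_j\ln\frac{z_j}{y_j}\le\sum_{j\in A}w_j\Big(\frac{z_j}{y_j}-1\Big)\le0 .
\]
By strict concavity, $y$ is still the unique choice of PF. So PF produces the same schedule on $P'$, and its ratio is at least as large as before.
\end{proof}

\subsection{Hidden special jobs}

\begin{proof}[Proof of Lemma \ref{lem:offline}]
For a group $g$, let $E_0(g)$ consist of the special job. For $1\le u\le R$, let $E_u(g)$ be the set of jobs $(g,x)$ with $x\sim_{u-1}\omega(g)$ and $x\not\sim_u\omega(g)$. These sets partition the group. For $0\le u\le R$, run every job of $E_u(g)$ at rate $1$ during
\[
\big[\,r_g+2a_u\ell_g,\ r_g+(2a_u+1)\ell_g\,\big).
\]
The special job has flow time $\ell_g$. For $u\ge1$, the set $E_u(g)$ has at most $N_{u-1}-1$ jobs, each with flow time at most $3a_u\ell_g$. So the group costs at most $3Q\ell_g$. Level $i$ has $T/\ell_i$ groups, which gives total cost at most $3QLT$.

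It remains to check feasibility. Fix a time $s$ and a resource $(t,\nu)$. Multiply all entries by $4R$, so that we must bound the load by $4R$. The entries of any one group then sum to at most $1$. For each $u$ and each level, at most one group is running its set $E_u$ at time $s$.

\emph{Non-special jobs.} Fix $u\ge1$, and suppose that a running set $E_u(g)$ puts positive load on the resource. Then $g$ is in some stage $v$ at time $t$, and $x\sim_v\nu(g)$ for some $(g,x)\in E_u(g)$. There are two cases.
\begin{itemize}
\item If $v<u$, then $t<\delta_{g,u}$.
\item If $v\ge u$, then $\nu(g)\sim_ux$, and so $\nu(g)\not\sim_u\omega(g)$.
\end{itemize}
Let $g'$ be a group of lower level that runs $E_u(g')$ at time $s$. Then
\[
r_{g'}>s-(2a_u+1)\ell_{g'}\ge r_g+2a_u\ell_g-3a_u\ell_g/\rho\ge\delta_{g,u} .
\]
In the first case $g'$ is not active at $t$, so its jobs fail condition (a). In the second case the symbol decided at $\delta_{g,u}\le r_{g'}$ shows that its jobs fail condition (b). Either way $g'$ adds no load. Thus at most one level contributes for each $u\ge1$, and the non-special jobs contribute at most $R$ in total.

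\emph{Special jobs.} A running special job contributes at most $1/N_u$ if its group is in stage $u$ at time $t$, and nothing if its group is not active at $t$. Those in stage $0$ contribute at most $L/N_0\le1$ in total. Suppose that the group $g$ of a running special job is in stage $u\ge1$. Then $0\le s-r_g<\ell_g$ and $a_u\ell_g\le t-r_g<a_{u+1}\ell_g$. As $a_u\ge2$, these inequalities give
\[
\frac{t-s}{a_{u+1}}<\ell_g<\frac{2(t-s)}{a_u} .
\]
By \eqref{eq:cond}, this open interval contains at most $2N_u$ powers of $\rho$. So at most $2N_u$ levels are in this situation, and they contribute at most $2$.

The total load is at most $R+1+2R\le4R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:online}]
Fix the random choices of the algorithm. For an integer $t$, let $Z_{g,x}(t)$ be the work done on job $(g,x)$ during $[t,t+1)$. Let $u(g)$ be the stage of an active group $g$ at time $t$. Consider the resource $(t,\nu)$ whose guess $\nu$ agrees with $\omega$ on all active groups. Condition (b) holds for every job, so this resource gives
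\begin{equation}\label{eq:budget}
\sum_{g\text{ active at }t}\ \frac1{N_{u(g)}}\sum_{x\,\sim_{u(g)}\,\omega(g)}Z_{g,x}(t)\ \le\ 4R\sigma .
\end{equation}
Release times are integers. So before time $t+1$ the algorithm has seen only jobs released by time $t$, and every $Z_{g,x}(t)$ is a function of the symbols decided by time $t$. Conditioned on these symbols, $\omega(g)$ is uniform on its class under $\sim_{u(g)}$. The expectation of the term of $g$ in \eqref{eq:budget} is therefore $\E[Z_{g,\omega(g)}(t)]$.

Sum \eqref{eq:budget} over all integers $t\in[0,2T)$. The expected total work done on special jobs before their groups expire is then at most $8R\sigma T\le LT/2$. The special jobs have total size $LT$. So those that are unfinished when their groups expire have expected total size at least $LT/2$. Each of them has flow time at least $a_{R+1}$ times its size. Hence $\E[\ALG]\ge a_{R+1}LT/2$.
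\end{proof}

The two lemmas show that if $L\ge16R\sigma$, then for some fixed $\omega$,
\begin{equation}\label{eq:ratio}
\frac{\E[\ALG]}\OPT\ge\frac{a_{R+1}}{6Q} .
\end{equation}
The number of jobs is $N_0\sum_iT/\ell_i\le2N_0a_{R+1}\rho^{L-1}$.

\begin{proof}[Proof of Theorem \ref{thm:clv}]
For the first part, take $R=1$, $N_0=L$, $a_1=2$ and $a_2=2\rho$. Condition \eqref{eq:cond} holds and $Q=2L$, so the ratio \eqref{eq:ratio} is at least $\rho/(6L)$. There are at most $4L\rho^L\le(2\rho)^L$ jobs. Choose $\rho=\lfloor n^{1/L}/2\rfloor$. Then $\rho\ge4$ and $\rho\ge\frac25n^{1/L}$, which gives ratio at least $n^{1/L}/(15L)$.

For the second part, take $R=\log^*L$, $N_R=1$ and $N_{u-1}=2^{N_u}$. Then $N_1<L\le N_0$, so $N_0\le2^{L-1}$. Put $A=N_0^2$, and set
\[
a_u=\frac{2A}{N_{u-1}^2}\quad\text{for }1\le u\le R,\qquad a_{R+1}=\rho A .
\]
These are increasing integers, with $a_1=2$ and $a_R=A/2$. For $1\le u<R$ we have $N_u\ge2$, and so
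\[
\frac{2a_{u+1}}{a_u}=\frac{2N_{u-1}^2}{N_u^2}\le4^{N_u}\le\rho^{2N_u}.
\]
For $u=R$ we have $2a_{R+1}/a_R=4\rho\le\rho^2$. Thus \eqref{eq:cond} holds.

The numbers $N_0,\dots,N_{R-1}$ are distinct powers of two, each at least $2$. Hence $Q=2A\sum_{u=1}^R1/N_{u-1}\le2A$, and the ratio \eqref{eq:ratio} is at least $\rho/12$. There are at most $2N_0^3\rho^L\le(8\rho)^L$ jobs. Choose $\rho=\lfloor n^{1/L}/8\rfloor$. Since $n\ge32^L$, we have $\rho\ge4$ and $\rho\ge n^{1/L}/10$, which gives ratio at least $n^{1/L}/120$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}, part 3]
Let $\sigma$ be the speed of the algorithm. Use the construction with $R=1$ from the previous proof, with $L=\lceil16\sigma\rceil$ and $\rho=\lfloor6cL\rfloor+1$. It forces a ratio of at least $\rho/(6L)>c$, so it must have more than $D$ resources.

At any time, at most $a_2=2\rho$ groups of each level are active. The number of resources is therefore at most $2T\cdot L^{2\rho L}=4\rho^LL^{2\rho L}$. It follows that $\ln D=O(cL^2\ln L)$. For fixed $c$, this gives $\sigma=\Omega(L)=\Omega\big(\sqrt{\log D/\log\log D}\big)$.
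\end{proof}

\end{document}
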